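\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\m{\mathbf m}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}
\title{Global sharp interface limit in a phase field model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a model of cell motility in which a volume preserving Allen--Cahn equation is coupled to an equation for the orientation of actin filaments. Its sharp interface limit is a curvature flow that is nonlinear in the normal velocity. Berlyand, Potomkin and Rybalko derived this limit formally and justified it in one dimension. We prove it in two and three dimensions, for all times and for general initial data of bounded energy. The limit is a varifold flow, and nothing is assumed about its regularity, topology or multiplicity. It coincides with the classical solution as long as the latter exists, if the initial energy converges. The result holds for the quartic potential on a torus when the coupling parameter is below an explicit threshold $\beta_*>52$. The main step is to exclude oscillations of the interface velocity. This is done by combining an almost everywhere energy identity for integral varifold flows with a dissipation inequality for the orientation field.
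\end{abstract}
\end{frontmatter}

\section{Introduction}

Many eukaryotic cells move over a substrate by crawling. Actin filaments polymerize against the membrane and push it outward, while tension and the conservation of cell size hold it back \cite{Mog}. Phase field models describe this competition without tracking the membrane, so they remain meaningful when cells split or collide. This paper is concerned with the law of motion that such a model imposes on the membrane, both before and after these events.

We consider the system proposed by Berlyand, Potomkin and Rybalko \cite{BPR} as a simplified form of the model of \cite{ZSA}:
\begin{align}
\partial_t\rho_\ve&=\Delta\rho_\ve-\frac1{\ve^2}W'(\rho_\ve)-P_\ve\cdot\nabla\rho_\ve+\lambda_\ve(t),\label{eq1}\\
\partial_tP_\ve&=\ve\Delta P_\ve-\frac1\ve P_\ve-\beta\nabla\rho_\ve,\label{eq2}\\
\lambda_\ve(t)&=\int_\Omega\Bigl(\frac1{\ve^2}W'(\rho_\ve)+P_\ve\cdot\nabla\rho_\ve\Bigr)dx.\label{eq3}
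\end{align}
The phase field $\rho_\ve$ is close to $1$ in the cell and to $0$ outside, $P_\ve$ is the orientation vector, and $\beta>0$ is the coupling parameter. Throughout the paper
\[
\Omega=\R^n/\mathbb Z^n,\qquad n\in\{2,3\},\qquad W(\rho)=\tfrac14\rho^2(1-\rho)^2 .
\]
The standing wave is $\theta_0(\sigma)=\frac12\bigl(1+\tanh\frac{\sigma}{2\sqrt2}\bigr)$, and $c_0=\int(\theta_0')^2d\sigma=\frac1{6\sqrt2}$.

Formal asymptotic expansions \cite{BPR} predict that, as $\ve\to0$, the boundary $\Gamma(t)$ of the cell obeys
\begin{equation}\label{law}
V=\kappa+\phi(V)-\frac1{|\Gamma(t)|}\int_{\Gamma(t)}\bigl(\kappa+\phi(V)\bigr).
\end{equation}
Here $V$ is the inward normal velocity, $\kappa$ is the sum of the principal curvatures, and
\begin{equation}\label{phi}
\phi(V)=\frac1{c_0}\int\psi\,(\theta_0')^2d\sigma,\qquad \psi''+V\psi'-\psi=\beta\theta_0',\quad\psi\ \text{bounded}.
\end{equation}
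In the notation of \cite{BPR}, $\phi=\Phi_\beta/c_0$. For our potential $\phi$ is even. Equation \eqref{law} is uniformly parabolic in the subcritical range $\beta<\beta_{\rm cr}$, defined by $\sup\phi'<1$.

In \cite{BPR} the limit is justified for a one-dimensional model problem, and the two-dimensional case is left open. Equation \eqref{law} itself was studied in \cite{MBRZ,MZ}, where short time existence, uniqueness and traveling waves are treated. Simulations near the limit are reported in \cite{BM}. To our knowledge, all published derivations of \eqref{law} from \eqref{eq1}--\eqref{eq3} in dimension $n\ge2$ are formal.

\subsection{Techniques}

There are three standard approaches to limits of Allen--Cahn type. Asymptotic expansions with error bounds \cite{dMS,CHL} need a smooth limiting flow and stop at its first singularity. Viscosity solutions \cite{ESS} pass through singularities, but need a comparison principle, which \eqref{eq1}--\eqref{eq3} lacks. The third approach is to pass to the limit in the energy measures, viewed as varifolds \cite{Ilm,Ton,MR}. It has been extended to volume preserving flows \cite{Tak1,Tak2} and recently to the planar Navier--Stokes/Allen--Cahn system \cite{LT}.

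In these varifold results the limiting law is \emph{linear} in the velocity, so weak convergence of velocities is enough. For \eqref{law} it is not, for the following reasons.
\begin{itemize}
\item The force $\phi(V)$ is nonlinear, while the energy gives only an $L^2$ bound on the velocities.
\item For $\ve>0$ the force is not a function of the velocity. It depends on the history of the front over times of order $\ve$, and the velocity may oscillate on that scale.
\item The multiplier $\lambda_\ve$ may oscillate on the same scale, and it couples all parts of the interface.
\end{itemize}
Moreover, several transition layers may collapse onto one surface. We do not exclude this by assuming convergence of the energy, as is done for instance in \cite{LS}.

Our argument is a monotonicity argument in the spirit of Minty \cite{Min}, carried out for varifolds. First we show that an integral varifold flow changes its area exactly as a smooth flow would, up to a defect that is singular with respect to the area measure. This is a parabolic counterpart of the locality of mean curvature \cite{Sch,Men}, and it relies on those works. (For other recent results on the space-time structure of such flows see \cite{LW}.) It implies that any oscillation of the velocity must be paid for by the work of the orientation field. Then we bound this work from above by means of a storage function, in the sense of \cite{Wil}. Below the threshold the work is too small, so there are no oscillations.

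\subsection{Main results}

The threshold is explicit. For $k>0$ and $V\in\R$ put
\[
a_k=1+k^2,\qquad \mathcal K(k)=(1+2k^2)\Bigl(\frac{\sqrt2\pi k}{\sinh\sqrt2\pi k}\Bigr)^2,\qquad \alpha_k=\arctan\frac{kV}{a_k},
\]
and define
\begin{equation}\label{q}
q(V)=\frac1\pi\int_0^\infty\frac{k\,\mathcal K(k)}{a_k^2}\,\frac{\cos\alpha_k\,(1+\sin\alpha_k)}2\,dk,\qquad \beta_*=\frac1{\sup_V q(V)} .
\end{equation}
We show in \ref{appB} that
\begin{equation}\label{thr}
52<\frac{32\pi^3}{9\sqrt3\,\zeta(3)}\le\beta_*\le\beta_{\rm cr}.
\end{equation}
A rough quadrature, which the proofs do not use, gives $\beta_*\approx57$ and $\beta_{\rm cr}\approx63$. For comparison, the contraction argument of \cite{BPR} in one dimension is stated for $\beta<2/\sqrt{c_0}\approx5.8$.

The main result is Theorem \ref{main}. For every $\beta$ and for general data of bounded energy, a subsequence of solutions converges on all of $[0,\infty)$. The limit consists of the characteristic function $\chi$ of the cell and an integral varifold flow $\mu_t$ with velocity vector $V$ and mean curvature vector $H$. If $\beta<\beta_*$, then for almost every $t$
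\begin{equation}\label{weaklaw}
(V-H)\,\mu_t=\bigl(\phi(|V|)-\Lambda(t)\bigr)\nabla\chi ,
\end{equation}
where $\Lambda$ is the limit of $\ve\lambda_\ve/c_0$. When $\mu_t$ is the area measure of the cell boundary, \eqref{weaklaw} is exactly \eqref{law}. As a consequence, \eqref{law} has a global weak solution for every initial set of finite perimeter (Corollary \ref{cor}).

The two main ingredients are Theorem \ref{identity}, the energy identity for integral flows, and Theorem \ref{force}, the bound on the work of the orientation field. Both hold without any restriction on $\beta$. Finally, Theorem \ref{classical} shows that the weak formulation loses nothing while the flow is smooth: the whole family $\rho_\ve$ then converges to the classical solution of \eqref{law}.

We do not reach the entire subcritical range. For $\beta\ge\beta_*$ we obtain \eqref{weaklaw} only at those times at which all velocities satisfy $\beta q(|V|)<1$. We also do not treat asymmetric potentials, or contact with a wall under the boundary conditions of \cite{BPR}. Uniqueness of the limit after singularities is not claimed.

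The paper is organized as follows. Section \ref{s2} contains a priori bounds and a reduction of \eqref{eq1} to a penalized equation. Section \ref{s3} states and proves the main result. Section \ref{s4} deals with classical solutions. The results that we quote from geometric measure theory are stated in \ref{appA}.

\section{Well-posedness of the problem and reduction to a penalized equation}\label{s2}

\subsection{A priori bounds}

For a function $u$ on $\Omega$ we write
\[
e_\ve(u)=\frac\ve2|\nabla u|^2+\frac1\ve W(u),\qquad E_\ve(u)=\int_\Omega e_\ve(u)\,dx,\qquad w_\ve(u)=-\ve\Delta u+\frac1\ve W'(u).
\]
For every smooth vector field $X$,
\begin{equation}\label{stress}
\int_\Omega w_\ve(u)\,X\cdot\nabla u\,dx=-\int_\Omega\bigl(e_\ve(u)I-\ve\nabla u\otimes\nabla u\bigr):\nabla X\,dx .
\end{equation}
The initial data are assumed to be smooth and to satisfy
\begin{equation}\label{data}
0\le\rho_\ve(\cdot,0)\le1,\qquad E_\ve(\rho_\ve(\cdot,0))+\|P_\ve(\cdot,0)\|_{L^\infty}\le C,\qquad m_\ve:=\int_\Omega\rho_\ve(x,0)\,dx\to m\in(0,1).
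\end{equation}
We fix $T>0$ and put $\Omega_T=\Omega\times(0,T)$. Constants may depend on $T$, on $\beta$ and on the bounds in \eqref{data}, but not on $\ve$. The following lemma is the analogue of \cite[Theorem 1]{BPR} in our setting.

\begin{lemma}[No finite time blow up]\label{apriori}
For small $\ve$ the problem has a smooth solution on $[0,T]$. It satisfies $-1\le\rho_\ve\le2$, $|P_\ve|\le C$ and
\[
E_\ve(\rho_\ve(\cdot,t))\le e^{Ct}E_\ve(\rho_\ve(\cdot,0)),\qquad \ve^2|\lambda_\ve|\le C\sqrt\ve,\qquad\|\ve\lambda_\ve\|_{L^2(0,T)}\le C.
\]
\end{lemma}

\begin{proof}
By Duhamel's formula,
\begin{equation}\label{duh}
P_\ve(t)=e^{-t/\ve}e^{\ve t\Delta}P_\ve(0)-\beta\int_0^{t/\ve}e^{-s}\,\ve\nabla e^{\ve^2s\Delta}\rho_\ve(t-\ve s)\,ds .
\end{equation}
The operator $\ve\nabla e^{\ve^2s\Delta}$ has norm at most $Cs^{-1/2}$ on $L^\infty$. Hence $|P_\ve|\le C$ as long as $-1\le\rho_\ve\le2$. Multiply \eqref{eq1} by $\ve\partial_t\rho_\ve$ and use $\int\partial_t\rho_\ve\,dx=0$ to get
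\[
\frac d{dt}E_\ve(\rho_\ve)+\frac\ve2\int_\Omega(\partial_t\rho_\ve)^2dx\le CE_\ve(\rho_\ve).
\]
This bounds the energy and $\ve\iint(\partial_t\rho_\ve)^2$. Since $|W'|\le C\sqrt W$ on $[-1,2]$, \eqref{eq3} gives $\ve^2|\lambda_\ve|\le C\sqrt\ve$. For small $\ve$ the maximum principle then prevents $\rho_\ve$ from reaching $-1$ or $2$. So the local smooth solution continues up to time $T$.

The last bound follows \cite{BS}. Multiplying \eqref{eq1} by $\ve X\cdot\nabla\rho_\ve$ and using \eqref{stress}, we obtain
\[
\Bigl|\ve\lambda_\ve\int_\Omega\rho_\ve\dv X\,dx\Bigr|\le C\|X\|_{C^1}\bigl(1+\|\sqrt\ve\,\partial_t\rho_\ve\|_{L^2(\Omega)}\bigr).
\]
There is $c>0$ such that, for small $\ve$ and each $t$, some $X$ with $\|X\|_{C^1}\le1$ satisfies $\int\rho_\ve\dv X\ge c$. Otherwise, by $L^1$ compactness of sequences of bounded energy \cite{Mod}, we would obtain a characteristic function with zero gradient and mean $m\in(0,1)$. The bound on $\ve\lambda_\ve$ follows.
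\end{proof}

\subsection{Representation for $\rho_\ve$}

The multiplier acts in the bulk as well as on the interface. For this reason the diffuse curvature of $\rho_\ve$ is not controlled in the norm that we need. We remove the bulk contribution using the two ODE correctors of \cite[Section 4.1]{BPR}. For the quartic potential the result is, up to a small error, an equation with a volume penalty, similar to those in \cite{ZSA,Tak2}. Put
\begin{equation}\label{G}
G(u)=\int_0^u\sqrt{2W(s)}\,ds=c_0\bigl(u-2W'(u)\bigr),\qquad0\le u\le1 .
\end{equation}

\begin{proposition}[Reduction]\label{red}
There is a smooth function $u_\ve$ with values in $[0,1]$ such that, with $w_\ve=w_\ve(u_\ve)$,
\begin{gather}
\ve\partial_tu_\ve=-w_\ve-\ve P_\ve\cdot\nabla u_\ve+(\Lambda_\ve+r_\ve)\sqrt{2W(u_\ve)},\qquad
\Lambda_\ve(t)=\frac1{2c_0\ve}\Bigl(m_\ve-\frac1{c_0}\int_\Omega G(u_\ve)\,dx\Bigr),\label{ueq}\\
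\|\Lambda_\ve\|_{L^2(0,T)}+\ve^{-1/2}\|r_\ve\|_{L^2(0,T;L^\infty)}+\sup_tE_\ve(u_\ve)+\int_{\Omega_T}\Bigl(\ve(\partial_tu_\ve)^2+\frac{w_\ve^2}\ve\Bigr)\le C.\label{ubd}
\end{gather}
As $\ve\to0$, $\rho_\ve-u_\ve\to0$ uniformly, $e_\ve(\rho_\ve)-e_\ve(u_\ve)\to0$ in $L^1(\Omega_T)$, and $\ve\lambda_\ve-c_0\Lambda_\ve\rightharpoonup0$ in $L^2(0,T)$.
\end{proposition}

\begin{proof}
STEP 1 (\emph{correctors}). Let $a(t)$ and $b(t)$ solve
\[
\ve^2\dot a=-W'(a)+\ve^2\lambda_\ve,\qquad\ve^2\dot b=-W'(1+b)+\ve^2\lambda_\ve,\qquad a(0)=b(0)=0 .
\]
We have $W'(a)=a/2+O(a^2)$ and $W'(1+b)=b/2+O(b^2)$. So Lemma \ref{apriori} gives $|a|+|b|\le C\sqrt\ve$. Also $\ve^2(\dot b-\dot a)=-(b-a)/2+O(a^2+b^2)$. Multiplying the three equations by $a$, $b$ and $b-a$ respectively, we get
\begin{equation}\label{ab}
\|a\|_{L^2(0,T)}+\|b\|_{L^2(0,T)}\le C\ve,\qquad\|b-a\|_{L^2(0,T)}\le C\ve^{3/2}.
\end{equation}

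STEP 2 (\emph{change of the unknown}). Put $L=1+b-a$ and $u=u_\ve=(\rho_\ve-a)/L$. Then
\[
\partial_tu=\Delta u-P_\ve\cdot\nabla u-\frac1{\ve^2L}\bigl[W'(a+Lu)-(1-u)W'(a)-uW'(a+L)\bigr].
\]
The bracket is a cubic in $u$ which vanishes at $0$ and $1$. Hence $0\le u\le1$ by the maximum principle. Comparing the coefficients of $u^3$ and $u^2$, we find that the bracket equals $L^3u(u-1)(u-u_*)$, where $L(\frac12-u_*)=\frac32(a+b)$. Since $u(1-u)=2\sqrt{W(u)}$, this gives
\[
\ve\partial_tu+w_\ve=-\ve P_\ve\cdot\nabla u+h_\ve\sqrt{2W(u)},\qquad h_\ve=\frac{\sqrt2}\ve\Bigl[(L^2-1)\bigl(u-\tfrac12\bigr)+\tfrac32L(a+b)\Bigr].
\]
By \eqref{ab}, $h_\ve=a/(2c_0\ve)+O(\sqrt\ve)$ in $L^2(0,T;L^\infty)$. Squaring the equation and integrating, we obtain
\[
2\frac d{dt}E_\ve(u)+\int_\Omega\Bigl(\ve(\partial_tu)^2+\frac{w_\ve^2}\ve\Bigr)dx\le C\bigl(1+\|h_\ve\|_{L^\infty(\Omega)}^2\bigr)E_\ve(u).
\]
Gronwall's inequality bounds the last two terms in \eqref{ubd}.

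STEP 3 (\emph{the penalty}). Conservation of $\int\rho_\ve$ gives $\int u=(m_\ve-a)/L$. Also $\int W'(u)=\ve\int w_\ve$. Thus, by \eqref{G},
\[
m_\ve-\frac1{c_0}\int_\Omega G(u)\,dx=a+O(|b-a|)+2\ve\int_\Omega w_\ve\,dx=a+O(\ve^{3/2})\quad\text{in }L^2(0,T).
\]
So $\Lambda_\ve=a/(2c_0\ve)+O(\sqrt\ve)$ in $L^2(0,T)$. This proves \eqref{ueq} and \eqref{ubd} with $r_\ve=h_\ve-\Lambda_\ve$.

The convergence statements follow from \eqref{ab} and the relations
\[
\nabla\rho_\ve=L\nabla u,\qquad\bigl|\sqrt{W(\rho_\ve)}-\sqrt{W(u)}\bigr|\le C(|a|+|b|),\qquad\ve\lambda_\ve=\ve\dot a+\frac a{2\ve}+O\Bigl(\frac{a^2}\ve\Bigr).\qedhere
\]
\end{proof}

\section{Sharp interface limit for all times}\label{s3}

\subsection{Formulation of the main result}

Put $d=n-1$. We use the following notion, due to Mugnai and R\"oger \cite{MR}.

\begin{definition}\label{flow}
A measure $\mu=\mu_t\,dt$ on $\Omega_T$ with $\sup_t\mu_t(\Omega)<\infty$ is an \emph{integral $L^2$-flow} with velocity $V$ if the following holds. For almost every $t$, $\mu_t=\Theta\,\mathcal H^d\llcorner\Gamma(t)$, where $\Gamma(t)$ is rectifiable and $\Theta$ takes positive integer values, and $\mu_t$ has a generalized mean curvature vector $H$. The fields $H$ and $V$ belong to $L^2(\mu)$, $V$ is normal to $\Gamma(t)$, and the distribution
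\begin{equation}\label{D}
D:=\partial_t\mu+\dv(V\mu)+H\cdot V\,\mu
\end{equation}
is a finite measure on $\Omega_T$.
\end{definition}

For a smooth flow $D=0$. In general, $D$ records the area that is gained or lost in ways which the velocity does not explain.

\begin{theorem}[Sharp interface limit]\label{main}
Let $n\in\{2,3\}$ and $\beta>0$, and assume \eqref{data}. Every sequence $\ve\to0$ has a subsequence along which the following holds for all $T>0$.
\begin{itemize}
\item[(i)] $\rho_\ve\to\chi$ in $C([0,T];L^1(\Omega))$, where $\chi(\cdot,t)$ is the characteristic function of a set $\omega_t$ of volume $m$. The measures $c_0^{-1}e_\ve(\rho_\ve)\,dx\,dt$ converge to an integral $L^2$-flow $\mu$, and $\ve\lambda_\ve\rightharpoonup c_0\Lambda$ in $L^2(0,T)$. Moreover $\partial_t\chi+V\cdot\nabla\chi=0$, and for almost every $t$ we have $|\nabla\chi(\cdot,t)|\le\mu_t$ and
\begin{equation}\label{enineq}
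\mu_t(\Omega)+\int_0^t\!\!\int_\Omega H\cdot V\,d\mu\le\frac1{c_0}\limsup_{\ve\to0}E_\ve(\rho_\ve(\cdot,0)).
\end{equation}
\item[(ii)] If $\beta<\beta_*$, then the law \eqref{weaklaw} holds for almost every $t$. For arbitrary $\beta$, it holds for almost every $t$ such that $\beta q(|V|)<1$ $\mu_t$-almost everywhere.
\end{itemize}
\end{theorem}

On the reduced boundary of $\omega_t$, with inner normal $\nu$, the law reads
\[
V=H+\frac1\Theta\bigl(\phi(V\cdot\nu)-\Lambda\bigr)\nu .
\]
On the rest of $\Gamma(t)$ it reads $V=H$. If $\mu_t=|\nabla\chi(\cdot,t)|$, conservation of volume determines $\Lambda$ and we recover \eqref{law}.

Every set of finite perimeter is a limit of smooth phase fields with values in $[0,1]$ whose energies tend to $c_0$ times its perimeter \cite{Mod}. This gives the following consequence.

\begin{corollary}\label{cor}
Let $\beta<\beta_*$, and let $\omega_0\subset\Omega$ have finite perimeter and volume in $(0,1)$. Then there is a solution $(\chi,\mu,\Lambda)$ of \eqref{weaklaw} on $[0,\infty)$ that starts from $\omega_0$. It satisfies $\partial_t\chi+V\cdot\nabla\chi=0$, preserves volume, and obeys \eqref{enineq} with the perimeter of $\omega_0$ on the right.
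\end{corollary}

By a diagonal argument it suffices to prove Theorem \ref{main} for fixed $T$. The proof has three parts.
\begin{itemize}
\item[(a)] \emph{Compactness} (Subsection \ref{ss2}). We take weak limits $U$, $Q$, $N$ and $p$ of the normal velocity, of its square, of the force of $P_\ve$, and of the power of this force. The quantity $Q-U^2\ge0$ measures oscillations of the velocity.
\item[(b)] \emph{Energy identity} (Subsection \ref{ss3}). We prove that $D$ is singular with respect to $\mu$. It follows that $Q-U^2\le p-UN$ on average over the interface.
\item[(c)] \emph{Work of the orientation field} (Subsection \ref{ss4}). We prove that $p-UN\le\beta q(U)(Q-U^2)$, and that $N=\phi(U)$ wherever $Q=U^2$.
\end{itemize}

\subsection{Compactness and balance laws}\label{ss2}

We pass to subsequences without comment, and write $z=(x,t)$.

\emph{Phase field.} By \eqref{ubd}, $\nabla G(u_\ve)$ is bounded in $L^\infty(0,T;L^1)$ and $\partial_tG(u_\ve)$ is bounded in $L^2(0,T;L^1)$. By the Arzel\`a--Ascoli theorem, $G(u_\ve)/c_0$ converges in $C([0,T];L^1)$ to some $\chi$. Since $\int W(u_\ve)\le C\ve$, formula \eqref{G} shows that $\chi$ is a characteristic function and that $u_\ve$ and $\rho_\ve$ have the same limit. Let $\Lambda$ be the weak limit of $\Lambda_\ve$ in $L^2(0,T)$.

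\emph{Energy measures.} Put $\mu_t^\ve=c_0^{-1}e_\ve(u_\ve)\,dx$. We have
\begin{equation}\label{loc}
\partial_te_\ve(u_\ve)-\dv(\ve\,\partial_tu_\ve\nabla u_\ve)=w_\ve\partial_tu_\ve .
\end{equation}
Together with \eqref{ubd}, this gives functions $\gamma_\ve\ge0$, bounded in $L^1(0,T)$, such that
\begin{equation}\label{bv}
\Bigl|\frac d{dt}\mu_t^\ve(\varphi)\Bigr|\le\|\varphi\|_{C^1}\gamma_\ve(t)\qquad\text{for all }\varphi\in C^1(\Omega).
\end{equation}
By Helly's theorem, $\mu_t^\ve\rightharpoonup\mu_t$ for every $t$.

Let $\nu_\ve=\nabla u_\ve/|\nabla u_\ve|$, extended by a fixed unit vector where $\nabla u_\ve=0$. We apply the theorem of R\"oger and Sch\"atzle, statement (A1) of \ref{appA}, in the same way as \cite{MR}. By Fatou's lemma, $\mu_t$ is an integral varifold with curvature in $L^2(\mu_t)$ for almost every $t$. For fixed $t$ and $K$, the conclusions of (A1) hold along those $\ve$ for which $\int w_\ve^2/\ve\,dx\le K$. For fixed $\ve$, this last inequality fails on a set of times of measure at most $C/K$. Dominated convergence therefore gives
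\begin{equation}\label{equi}
\ve|\nabla u_\ve|^2-\frac2\ve W(u_\ve)\to0\quad\text{in }L^1(\Omega_T),
\end{equation}
as well as convergence of the diffuse varifolds integrated in time.

\emph{Velocity and force.} For a function $f_\ve$ on $\Omega_T$, let $[f_\ve]$ be the image of the measure $c_0^{-1}f_\ve\,dz$ under $z\mapsto(z,\nu_\ve(z))$. On $\Omega_T\times\mathbb S^{n-1}$ we have the limits
\begin{equation}\label{lims}
\begin{gathered}
[\ve|\nabla u_\ve|^2]\rightharpoonup\m,\qquad[-\ve\,\partial_tu_\ve|\nabla u_\ve|]\rightharpoonup U\m,\qquad[\ve(\partial_tu_\ve)^2]\rightharpoonup Q\m+\mathbf Q^s,\\
[\ve(P_\ve\cdot\nabla u_\ve)|\nabla u_\ve|]\rightharpoonup N\m,\qquad[-\ve\,\partial_tu_\ve\,P_\ve\cdot\nabla u_\ve]\rightharpoonup p\,\m,
\end{gathered}
\end{equation}
where $\mathbf Q^s\ge0$ is singular with respect to $\m$. By the Cauchy--Schwarz inequality, $N$ is bounded, $U,p\in L^2(\m)$, and $Q\ge U^2$.

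The convergence of the varifolds shows that $\m=\m_t\,dt$ projects to $\mu=\mu_t\,dt$. It also shows that over $\mu$-almost every $z$ the measure $\m$ charges only the two unit normals to $\Gamma(t)$. We denote the corresponding average over $\nu$ by $\langle\cdot\rangle$, and define
\[
V=\langle U\nu\rangle,\qquad\bar\nu=\langle\nu\rangle .
\]
By \eqref{equi}, $\sqrt{2W(u_\ve)/\ve}-\sqrt\ve|\nabla u_\ve|\to0$ in $L^2(\Omega_T)$. Passing to the limit in the derivatives of $G(u_\ve)$, we get
\begin{equation}\label{chi}
\nabla\chi=\bar\nu\mu,\qquad\partial_t\chi=-\langle U\rangle\mu .
\end{equation}

\emph{Balance of forces.} By \eqref{stress}, $c_0^{-1}w_\ve\nabla u_\ve\rightharpoonup H\mu$. Multiplying \eqref{ueq} by $\nabla u_\ve/c_0$ and passing to the limit, we find
\begin{equation}\label{mom}
V=H+\langle N\nu\rangle-\Lambda\bar\nu .
\end{equation}
In particular $H\in L^2(\mu)$.

\emph{Balance of energy.} The functions $c_0^{-1}\Lambda_\ve\partial_tG(u_\ve)$ are bounded in $L^1(\Omega_T)$. Let the measure $\mathfrak n$ be their limit. Insert \eqref{ueq} into the right hand side of \eqref{loc} and pass to the limit. The term with $r_\ve$ disappears, and
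\begin{equation}\label{en}
D=\bigl(H\cdot V-\langle Q\rangle+\langle p\rangle\bigr)\mu-\overline{\mathbf Q}^s+\mathfrak n ,
\end{equation}
where $\overline{\mathbf Q}^s\ge0$ is the projection of $\mathbf Q^s$ to $\Omega_T$. Thus $\mu$ is an integral $L^2$-flow.

\begin{lemma}[The multiplier does no work]\label{mult}
Let $\mathfrak n=\mathfrak n^a+\mathfrak n^s$ be the Lebesgue decomposition with respect to $\mu$. Then $\mathfrak n^a(\Omega\times B)=\mathfrak n^s(\Omega\times B)=0$ for every Borel set $B\subset(0,T)$.
\end{lemma}

\begin{proof}
By the formula for $\Lambda_\ve$ in \eqref{ueq},
\[
\frac1{c_0}\int_\Omega\Lambda_\ve\partial_tG(u_\ve)\,dx=-c_0\ve\frac d{dt}\Lambda_\ve^2 .
\]
The right hand side tends to zero as a distribution. Hence $\mathfrak n(\Omega\times B)=0$ for all $B$.

Let $\gamma$, $\varkappa$ and $\varsigma$ be the limits of $\gamma_\ve\,dt$, $\Lambda_\ve^2\,dt$ and $\Lambda_\ve^2\mu_t^\ve\,dt$. By the Cauchy--Schwarz inequality and \eqref{ubd}, $\mathfrak n\ll\varsigma$. Let $I$ be a closed interval centered at $t$ whose endpoints are not atoms of $\varkappa$. Then \eqref{bv} gives
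\[
\bigl|\varsigma(\varphi\mathbf 1_I)-\mu_t(\varphi)\varkappa(I)\bigr|\le\|\varphi\|_{C^1}\gamma(I)\varkappa(I).
\]
The time marginal of $\varsigma$ is at most $C\varkappa$. Differentiating with respect to $\varkappa$, we conclude that $\varsigma=\mu_t\,\varkappa(dt)$ away from the atoms of $\gamma$.

Choose a Lebesgue null set $B_0$ that contains these atoms and carries the singular part of $\varkappa$. Then $\mathfrak n\ll\mu$ outside $\Omega\times B_0$, while $\mu(\Omega\times B_0)=0$. So $\mathfrak n^s$ is the restriction of $\mathfrak n$ to $\Omega\times B_0$, and the lemma follows.
\end{proof}

\subsection{Energy identity for integral flows}\label{ss3}

This subsection does not use the phase field system, and it is valid for every $n\ge2$.

\begin{theorem}[Energy identity almost everywhere]\label{identity}
For every integral $L^2$-flow, the measure $D$ is singular with respect to $\mu$. Suppose in addition that a bounded function $\chi\in C([0,T];L^1(\Omega))$ satisfies $\nabla\chi=\bar\nu\mu$ and $\partial_t\chi=-Y\mu$, with $|\bar\nu|\le1$ and $Y\in L^2(\mu)$. Then $Y=V\cdot\bar\nu$ $\mu$-almost everywhere.
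\end{theorem}

The second statement is a version of \cite[Proposition 4.5]{MR}. The idea behind the first is as follows. At typical points, the mass in a ball of radius $r$ equals an integer multiple of the mass of a flat disc, up to $O(r^{d+2})$. A nonzero density of $D$, acting for a time $Mr^2$, would change this mass by an amount of order $Mr^{d+2}$. This is impossible for large $M$.

\begin{proof}
Let $\Pi$ be the projection onto the tangent plane of $\Gamma(t)$, and write $v^\perp=v-\Pi v$. For unit vectors $\nu_0$ we shall use
\begin{equation}\label{perp}
|v^\perp|\le|v\cdot\nu_0|+|v|\,|\Pi\nu_0| .
\end{equation}
We discard a null set of times, so that the properties in Definition \ref{flow}, the relation $\nabla\chi=\bar\nu\mu_t$, and the time-integrated form of \eqref{D} hold at all remaining times. Only the remaining times are used below.

Let $b$ be a constant vector and $\varphi(x,t)=\varphi_0(x-bt)$. Since $H$ is normal, the first variation formula gives $\int b\cdot\Pi\nabla\varphi\,d\mu_t=-\int\varphi H\cdot b^\perp d\mu_t$. Therefore
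\begin{equation}\label{move}
\mu_{t_2}(\varphi)-\mu_{t_1}(\varphi)=D(\varphi\mathbf 1_{(t_1,t_2)})+\int_{t_1}^{t_2}\!\!\int\bigl((\nabla\varphi)^\perp-\varphi H\bigr)\cdot(V-b)^\perp\,d\mu .
\end{equation}
Fix a smooth radial function $0\le\eta\le1$ with $\eta=1$ on $B_{1/2}$ and support in $B_1$. Put $\eta_r=\eta(\cdot/r)$, and let $c_\eta$ be the integral of $\eta$ over a hyperplane through the origin.

STEP 1 (\emph{mass in small balls}). By (A2), for almost every $t$ and $\mu_t$-almost every $x$, with normal $\nu_0$ at $x$, we have as $r\to0$
\begin{equation}\label{decay}
\int_{B_r(x)}\Bigl(r^{-4}|(y-x)\cdot\nu_0|^2+r^{-2}|\Pi\nu_0|^2+|H|^2+1\Bigr)d\mu_t(y)=O(r^d).
\end{equation}
Let $I(r)=\mu_t(\eta_r(\cdot-x))$. Test the first variation with the field $\eta_r(y-x)\,(y-x)$. Using \eqref{perp} and \eqref{decay}, we get
\[
|d\,I(r)-rI'(r)|\le C\int_{B_r(x)}\Bigl(r^{-2}|(y-x)^\perp|^2+|H|\,|(y-x)^\perp|\Bigr)d\mu_t=O(r^{d+2}).
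\]
Hence $(r^{-d}I)'=O(r)$, and $I(r)=c_\eta\Theta(x,t)r^d+O(r^{d+2})$. It follows that $\mu$-almost all of $\Omega_T$ is covered by the countably many sets
\[
\mathcal G_{K,j}=\bigl\{(x,t):\ |\mu_t(\eta_r(\cdot-x))-c_\eta jr^d|\le Kr^{d+2}\ \text{for all }r<1/K\bigr\},\qquad K,j\in\{1,2,\dots\}.
\]
This is where integrality is used.

STEP 2 (\emph{choice of a point}). Let $f$ be the density of $D$ with respect to $\mu$, and let $\mathcal C_r=B_r\times(-r^2,r^2)$. By (A3), $\mu$-almost every point, which we take as the origin, has the following properties.
\begin{itemize}
\item It satisfies \eqref{decay}, and it is a point of density one of some set $\mathcal G=\mathcal G_{K,j}$ that contains it.
\item It is an $L^2$ Lebesgue point of $V$, $H$, $Y$ and $\bar\nu$ with respect to $\mu$ and the cylinders $\mathcal C_r$.
\item $|D-f_0\mu|(\mathcal C_r)=o(\mu(\mathcal C_r))$.
\end{itemize}
The subscript $0$ denotes values at the origin. We have to prove that $f_0=0$.

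Put $\mathsf M(r)=\sup_{|t|<r^2}\mu_t(B_r)$. Formula \eqref{move} with $\varphi=\eta_r$ and $b=0$ gives
\[
\mathsf M(r/2)\le Cr^d+Cr^{-1}\mu(\mathcal C_r)\le Cr^d+Cr\,\mathsf M(r).
\]
By iteration, $\mathsf M(r)\le Cr^d$, and so $\mu(\mathcal C_r)\le Cr^{d+2}$.

Fix $M\ge1$. From now on the constants $C,c>0$ may depend on the point but \emph{not on $M$}. The symbol $o(\cdot)$ refers to $r\to0$ with $M$ fixed, and $r$ is taken small depending on $M$. Let
\[
\mathcal T_s=\{(x,t):\ 0<t<Mr^2,\ |x-V_0t|<sr\}.
\]
For fixed $s$ and $M$, this tube lies in a cylinder of radius comparable to $r$. By \eqref{move} with $b=V_0$,
\begin{equation}\label{mass}
\mu_t\bigl(\eta_{sr}(\cdot-V_0t)\bigr)=(c_\eta j+o(1))(sr)^d\quad\text{uniformly for }0\le t\le Mr^2 .
\end{equation}
Consequently
\begin{equation}\label{leb}
\int_{\mathcal T_8}(1+|H|^2)\,d\mu\le CMr^{d+2},\qquad\int_{\mathcal T_8}|V-V_0|^2d\mu+|D-f_0\mu|(\mathcal T_8)+\mu(\mathcal T_8\setminus\mathcal G)=o(r^{d+2}).
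\end{equation}

STEP 3 (\emph{height and tilt}). Put $h=(x-V_0t)\cdot\nu_0$ and $\varphi=h^2\eta_{8r}^2(x-V_0t)$. Let $\mathsf H=\sup_{0\le t\le Mr^2}\mu_t(\varphi)$. We have $|\nabla\varphi|\le C\sqrt\varphi$ and $\varphi\le Cr^2$. Also $\mu_0(\varphi)\le Cr^{d+4}$ by \eqref{decay}. So \eqref{move} and \eqref{leb} give
\[
\mathsf H\le Cr^{d+4}+|f_0|Mr^2\mathsf H+\mathsf H^{1/2}o(r^{(d+4)/2})+o(r^{d+4}).
\]
Thus
\begin{equation}\label{height}
\int_{B_{4r}(V_0t)}h^2\,d\mu_t\le Cr^{d+4}\qquad\text{for }0\le t\le Mr^2 .
\end{equation}
Now test the first variation with $h\,\eta_{4r}^2(x-V_0t)\,\nu_0$. This gives the Caccioppoli inequality
\[
\int_{B_{2r}(V_0t)}|\Pi\nu_0|^2d\mu_t\le C\int_{B_{4r}(V_0t)}\bigl(r^{-2}h^2+r^2|H|^2\bigr)d\mu_t .
\]
Integrating in time, we obtain
\begin{equation}\label{tilt}
\int_{\mathcal T_2}\bigl(r^{-4}h^2+r^{-2}|\Pi\nu_0|^2\bigr)d\mu\le CMr^{d+2}.
\end{equation}

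STEP 4 (\emph{comparison of two points of $\mathcal G$}). By \eqref{mass} and \eqref{leb}, there is a time $t_1\in(Mr^2/2,Mr^2)$ at which the slice of $\mathcal G$ has $\mu_{t_1}$-measure at least $cr^d$ in $B_{r/4}(V_0t_1)$. By \eqref{height}, this ball contains a point $x_1$ with $(x_1,t_1)\in\mathcal G$ and $|h(x_1,t_1)|\le Cr^2$.

Put $b=x_1/t_1$ and $\varphi=\eta_r(x-bt)$. Then $|(b-V_0)\cdot\nu_0|\le C/M$ and $|b-V_0|\le1/(Mr)$. For $0<t<t_1$ the support of $\varphi$ lies in $\mathcal T_2$. Since $\eta$ is radial, \eqref{perp} gives there
\[
|(\nabla\varphi)^\perp|\le C\bigl(1+r^{-2}|h|+r^{-1}|\Pi\nu_0|\bigr),\qquad|(V-b)^\perp|\le|V-V_0|+\frac CM\bigl(1+r^{-1}|\Pi\nu_0|\bigr).
\]
We apply \eqref{move} between the times $0$ and $t_1$. By \eqref{leb} and \eqref{tilt}, its last term is at most
\[
C\,(Mr^{d+2})^{1/2}\bigl(o(r^{d+2})+M^{-1}r^{d+2}\bigr)^{1/2}\le Cr^{d+2}
\]
in absolute value. Both $(0,0)$ and $(x_1,t_1)$ belong to $\mathcal G$, so the left hand side is at most $2Kr^{d+2}$ in absolute value.

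On the other hand, $\varphi=1$ on $B_{r/4}(V_0t)$. By \eqref{mass} and \eqref{leb},
\[
|D(\varphi\mathbf 1_{(0,t_1)})|\ge c|f_0|Mr^{d+2}-o(r^{d+2}).
\]
Hence $|f_0|M\le C$. Since $M$ is arbitrary, $f_0=0$.

STEP 5 (\emph{velocity of the phase}). Take $\varphi=\nu_0\cdot\nabla\bigl(h\,\eta_r(x-V_0t)\bigr)$. Integrating by parts and using \eqref{height}, we get
\[
\Bigl|\int\chi\varphi\,dx\Bigr|\le\int_{B_r(V_0t)}|h|\,d\mu_t\le Cr^{d+2}\qquad\text{for }0\le t\le Mr^2 .
\]
Also
\[
\Bigl[\int\chi\varphi\,dx\Bigr]_0^{t_1}=\int_0^{t_1}\!\!\int\varphi\,(V_0\cdot\bar\nu-Y)\,d\mu .
\]
The function $\varphi$ is bounded, and it differs from $\eta_r(x-V_0t)$ by at most $C|h|/r$. By \eqref{mass} and \eqref{height}, the last integral has absolute value at least $c|V_0\cdot\bar\nu_0-Y_0|Mr^{d+2}-o(r^{d+2})$. Since $M$ is arbitrary, $Y_0=V_0\cdot\bar\nu_0$.
\end{proof}

\subsection{Work of the orientation field}\label{ss4}

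We return to the limits \eqref{lims}.

\begin{theorem}[Force and work]\label{force}
For every $\beta>0$ we have, $\m$-almost everywhere,
\begin{equation}\label{work}
p-UN\le\beta q(U)\,(Q-U^2),\qquad|N-\phi(U)|^2\le C\,(Q-U^2).
\end{equation}
\end{theorem}

We first prove corresponding inequalities for planar fronts that move in an arbitrary way. Then we transfer them to the limit by a blow-up on the scale $\ve$ in both space and time.

\subsubsection{Planar fronts}

Let $\nu$ be a unit vector and $X\in H^1_{\rm loc}(\R)$. Consider the front
\begin{equation}\label{front}
u(y,\tau)=\theta_0(\sigma),\qquad\sigma=\nu\cdot y-X(\tau),\qquad(y,\tau)\in\R^n\times\R .
\end{equation}
It generates the orientation field
\begin{equation}\label{Pfront}
P=-\beta\int_0^\infty e^{-s}\nabla e^{s\Delta}u(\cdot,\tau-s)\,ds=\Psi(\sigma,\tau)\,\nu,
\end{equation}
where
\[
\Psi(\sigma,\tau)=-\beta\int_0^\infty e^{-s}\bigl(e^{s\partial_\sigma^2}\theta_0'\bigr)\bigl(\sigma+X(\tau)-X(\tau-s)\bigr)\,ds .
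\]
Note that $|\Psi|\le\beta\max\theta_0'$. The force on the front is $N_X(\tau)=c_0^{-1}\int\Psi\,(\theta_0')^2d\sigma$.

We compute this force by Fourier analysis, as in \cite[Appendix B]{BPR}. The Fourier transform of $\theta_0'$ is $\sqrt2\pi k/\sinh(\sqrt2\pi k)$. Differentiating \eqref{G} with $u=\theta_0$, we get $(\theta_0')^2=c_0(\theta_0'-2\theta_0''')$. By Plancherel's theorem,
\begin{equation}\label{NX}
N_X=-\frac\beta\pi\int_0^\infty\mathcal K(k)\,\mathrm{Re}\,Z_k\,dk,\qquad Z_k(\tau)=\int_0^\infty e^{-a_ks+ik(X(\tau)-X(\tau-s))}ds .
\end{equation}
Here $|Z_k|\le1$ and $\dot Z_k=1-(a_k-ik\dot X)Z_k$. If $\dot X$ is a constant $V_*$, then $\Psi$ solves the equation in \eqref{phi}. In that case $N_X=\phi(V_*)$, and $Z_k$ equals $Z_k^*:=1/(a_k-ikV_*)$.

Consider polynomials of the form
\begin{equation}\label{F}
F(U,N)=(A_1U+A_2)N-A_0U^2+A_3U+A_4,\qquad A_0>0 .
\end{equation}
We call $F$ \emph{admissible} if for every $X$ there is a locally absolutely continuous function $S(\tau)$ such that
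\[
F(\dot X,N_X)\le-\dot S\quad\text{almost everywhere},
\]
and $\sup|S|$ is bounded independently of $X$.

\begin{lemma}[Dissipation inequalities]\label{pass}
Let $V_*\in\R$, $\delta>0$ and $C_1=\frac\beta\pi\int_0^\infty\mathcal K\,dk$. The following polynomials are admissible:
\begin{align*}
F_0&=(U-V_*)\bigl(N-\phi(V_*)\bigr)-\bigl(\beta q(V_*)+\delta\bigr)(U-V_*)^2-\delta,\\
F_\pm&=\pm\bigl(N-\phi(V_*)\bigr)-C_1\bigl(\delta(U-V_*)^2+\delta^{-1}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $v=\dot X-V_*$ and $\zeta_k=Z_k-Z_k^*$. Then $|\zeta_k|\le2$, and
\[
N_X-\phi(V_*)=-\frac\beta\pi\int_0^\infty\mathcal K\,\mathrm{Re}\,\zeta_k\,dk,\qquad\dot\zeta_k=-(a_k-ik\dot X)\zeta_k+ikvZ_k^* .
\]
The term $ik\dot X\zeta_k$ does not change the modulus of $\zeta_k$. Hence
\begin{equation}\label{zeta}
\frac12\frac d{d\tau}|\zeta_k|^2=-a_k|\zeta_k|^2+v\,\mathrm{Re}\bigl(ikZ_k^*\bar\zeta_k\bigr).
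\end{equation}
Take $g_k=1/(k|Z_k^*|)$ and complete the square:
\[
-v\,\mathrm{Re}\,\zeta_k+\frac{g_k}2\frac d{d\tau}|\zeta_k|^2
=-g_ka_k|\zeta_k|^2+v\,\mathrm{Re}\bigl((ig_kkZ_k^*-1)\bar\zeta_k\bigr)
\le\frac{|ig_kkZ_k^*-1|^2}{4g_ka_k}\,v^2 .
\]
We have $Z_k^*=a_k^{-1}e^{i\alpha_k}\cos\alpha_k$, with $\alpha_k$ evaluated at $V_*$. So the last coefficient equals $k\cos\alpha_k(1+\sin\alpha_k)/(2a_k^2)$.

Choose $k_0>0$ with $\frac{2\beta}\pi\int_0^{k_0}\mathcal K\,dk\le\delta$. The modes $k<k_0$ contribute at most $\delta|v|\le\delta(1+v^2)$ to $v(N_X-\phi(V_*))$. For the other modes, integrate the last inequality against $\frac\beta\pi\mathcal K\,dk$. By \eqref{q}, this proves the claim for $F_0$ with
\[
S=\frac\beta{2\pi}\int_{k_0}^\infty\mathcal K\,g_k|\zeta_k|^2dk .
\]
This function is bounded independently of $X$, because $\mathcal K$ decays exponentially.

Next, $a_k\ge1$ and $k|Z_k^*|\le1$, so \eqref{zeta} gives $\frac d{d\tau}|\zeta_k|^2\le v^2-|\zeta_k|^2$. Therefore
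\[
|\zeta_k|\le\delta|\zeta_k|^2+\delta^{-1}\le\delta v^2+\delta^{-1}-\delta\frac d{d\tau}|\zeta_k|^2 .
\]
Integration against $\frac\beta\pi\mathcal K\,dk$ proves the claim for $F_\pm$.
\end{proof}

\subsubsection{Blow-up on the scale $\ve$}

Introduce the weight $\varpi(y,\tau)=(1+|y|)^{-n-1}e^{-|\tau|}$. It is integrable on $\R^{n+1}$. Yet it decays slowly enough in $y$ to exclude fronts that rotate or come in from infinity.

\begin{lemma}[Blow-up limits]\label{class}
Let $u\in H^1_{\rm loc}(\R^{n+1})$ satisfy $0\le u\le1$ and
\[
\Delta_yu=W'(u),\qquad|\nabla_yu|^2=2W(u),\qquad\int\varpi\,(\partial_\tau u)^2\,dy\,d\tau<\infty .
\]
Then $u\equiv0$, or $u\equiv1$, or $u$ is a front \eqref{front}.
\end{lemma}

\begin{proof}
For almost every $\tau$, $u(\cdot,\tau)$ is a smooth solution of the first two equations. By the strong maximum principle, it is identically $0$, identically $1$, or takes values in $(0,1)$. In the last case $\theta_0^{-1}(u)$ is harmonic and its gradient has length one, so it is affine. Thus $u=\theta_0(\nu(\tau)\cdot y-X(\tau))$.

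These profiles, together with the constants $0$ and $1$, form a closed subset of $L^2_{\rm loc}(\R^n)$. Since $u$ is continuous in $\tau$ with values in this space, the description holds for all $\tau$.

Let $I$ be a component of the open set of times at which $u$ is not constant in $y$. The map $(\nu,X)\mapsto\theta_0(\nu\cdot y-X)\in L^2(B_1)$ is a smooth embedding. So $\nu,X\in H^1_{\rm loc}(I)$, and $\partial_\tau u=\theta_0'\,(\dot\nu\cdot y-\dot X)$. Now $\dot\nu\perp\nu$, and
\[
\int_{\R^{n-1}}|y'|^2(1+|y'|)^{-n-1}dy'=\infty .
\]
Hence the weighted bound forces $\dot\nu=0$. It then gives $\int_Ie^{-|\tau|}\dot X^2(1+|X|)^{-2}d\tau<\infty$. So $X$ stays bounded near any finite endpoint of $I$. But at such an endpoint $u$ is constant in $y$, which requires $|X|\to\infty$. Therefore $I=\R$.
\end{proof}

\begin{lemma}[Transfer to the limit]\label{transfer}
If the polynomial \eqref{F} is admissible, then
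\[
A_1p+A_2N-A_0Q+A_3U+A_4\le0\qquad\m\text{-almost everywhere}.
\]
\end{lemma}

\begin{proof}
STEP 1 (\emph{reduction to a local inequality}). For $z=(x,t)$ define the rescaled functions
\[
u^z(y,\tau)=u_\ve(x+\ve y,t+\ve\tau),\qquad P^z(y,\tau)=P_\ve(x+\ve y,t+\ve\tau).
\]
For a pair $(u,P)$ of functions of $(y,\tau)$, with $\nabla=\nabla_y$, put
\begin{gather*}
\widehat F=\bigl(-A_1\partial_\tau u+A_2|\nabla u|\bigr)P\cdot\nabla u-A_0(\partial_\tau u)^2-A_3\,\partial_\tau u\,|\nabla u|+A_4|\nabla u|^2,\\
\mathsf e=(\partial_\tau u)^2+|\nabla u|^2+W(u),\qquad\mathsf b=|\Delta u-W'(u)|^2+\bigl||\nabla u|^2-2W(u)\bigr| .
\end{gather*}
Since $A_0>0$ and $P_\ve$ is bounded,
\begin{equation}\label{Fup}
\widehat F\le C|\nabla u|^2\le C(1+\mathsf b).
\end{equation}
Fix $\psi_1\in C_c(\Omega_T)$ and $\psi_2\in C(\mathbb S^{n-1})$ with values in $[0,1]$. Fix also $0\le\varphi\in C_c^\infty(\R^{n+1})$ with $\int\varphi=1$. For the pair $(u^z,P^z)$ define
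\[
J=\int\varphi\,\psi_2\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr)\widehat F,\qquad\mathcal R=\int|\nabla_{y,\tau}\varphi|\,\mathsf e,\qquad\mathcal A=\int\varpi\,\mathsf e,\qquad\mathcal B=\int\varpi\,\mathsf b .
\]
The integrals are taken over those $(y,\tau)$ for which $t+\ve\tau\in(0,T)$.

We claim that there is a constant $C_F$, independent of $\varphi$, with the following property. For every $\delta>0$ there is $K$ such that
\begin{equation}\label{claim}
J\le C_F\mathcal R+\delta\mathcal A+K\mathcal B\qquad\text{for all }z\in\operatorname{supp}\psi_1\text{ and }\ve<1/K .
\end{equation}
Assume this for the moment. By Fubini's theorem, \eqref{ubd} and \eqref{equi},
\[
\frac1\ve\int_{\Omega_T}\mathcal R\,dz\le C\|\nabla_{y,\tau}\varphi\|_{L^1},\qquad\frac1\ve\int_{\Omega_T}\mathcal A\,dz\le C,\qquad\frac1\ve\int_{\Omega_T}\mathcal B\,dz\to0 .
\]
By \eqref{lims}, $(c_0\ve)^{-1}\int\psi_1J\,dz$ converges to the integral of $\psi_1\psi_2$ against the measure
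\[
(A_1p+A_2N-A_0Q+A_3U+A_4)\,\m-A_0\mathbf Q^s .
\]
We can take $\delta$ and $\|\nabla_{y,\tau}\varphi\|_{L^1}$ arbitrarily small, the latter by dilating $\varphi$. So \eqref{claim} shows that this measure is nonpositive. Since $\mathbf Q^s$ is singular with respect to $\m$, the lemma follows.

STEP 2 (\emph{the inequality for a front}). For the pair \eqref{front}--\eqref{Pfront} we have $\widehat F=(\theta_0')^2F(\dot X,\Psi)$. The function $(\Psi-N_X)(\theta_0')^2$ has zero integral in $\sigma$. Because $\theta_0'$ decays exponentially, its primitive is bounded by $C(\theta_0')^2$. Put $\ell(\tau)=\int\varphi\,(\theta_0')^2dy$. One integration by parts in the direction $\nu$ gives
\[
\int\varphi\widehat F\le\int\ell\,F(\dot X,N_X)\,d\tau+C\int|\nabla\varphi|\,(1+|\dot X|)(\theta_0')^2 .
\]
By admissibility, the first term on the right is at most $\int\dot\ell\,S\,d\tau$. Here
\[
\dot\ell=\int(\partial_\tau\varphi+\dot X\,\nu\cdot\nabla\varphi)(\theta_0')^2dy .
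\]
Since $(1+|\dot X|)(\theta_0')^2\le2\mathsf e$, we obtain $J\le C\mathcal R$ for fronts, with $C$ independent of $\varphi$.

STEP 3 (\emph{the inequality near the wells}). For $0\le u\le1$ we have $W'^2=W-8W^{3/2}$ and $W''=\frac12-6\sqrt W$. Multiplying $\Delta u-W'(u)$ by $\varphi W'(u)$ and integrating, we get
\[
\int\varphi\Bigl(\frac12|\nabla u|^2+W\Bigr)=\int\varphi\bigl(6\sqrt W|\nabla u|^2+8W^{3/2}\bigr)-\int\varphi W'\,(\Delta u-W')-\int W'\,\nabla u\cdot\nabla\varphi .
\]
On the right we use $|W'|\le\sqrt W$ and $|\nabla u|^2\le2W+\mathsf b$. This gives
\[
\int\varphi|\nabla u|^2\le C\int\varphi W^{3/2}+C\int\varphi\,\mathsf b+C\mathcal R .
\]
Apply the Sobolev embedding $H^1\subset L^3$ to $\sqrt W=u(1-u)/2$ on a ball in $\R^{n+1}$ that contains the support of $\varphi$. Together with \eqref{Fup}, it gives for small $\ve$
\begin{equation}\label{wells}
J\le C\mathcal R+C_\varphi\bigl(\mathcal A^{3/2}+\mathcal B\bigr),
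\end{equation}
with $C$ independent of $\varphi$. Let $C_F$ be the larger of the constants $C$ from Steps 2 and 3.

STEP 4 (\emph{proof of \eqref{claim}}). If the claim fails, there are $\ve_j\to0$ and points $z_j\in\operatorname{supp}\psi_1$ with
\begin{equation}\label{contra}
J_j>C_F\mathcal R_j+\delta\mathcal A_j+j\mathcal B_j .
\end{equation}
By \eqref{Fup}, $J_j\le C+C_\varphi\mathcal B_j$. So $\mathcal B_j\to0$ and $\mathcal A_j$ is bounded. By \eqref{wells}, $\mathcal A_j\ge c>0$ for large $j$.

Along a subsequence, $u^{z_j}\to u$ weakly in $H^1_{\rm loc}(\R^{n+1})$ and almost everywhere. Since $\Delta u^{z_j}$ is bounded in $L^2_{\rm loc}$, the spatial gradients converge strongly in $L^2_{\rm loc}$. Hence $u$ satisfies the assumptions of Lemma \ref{class}. If $u$ is constant, then $\limsup J_j\le0$ by \eqref{Fup}. This contradicts \eqref{contra}.

So $u$ is a front. Recall that $\rho_\ve-u_\ve\to0$ uniformly. By \eqref{duh} and dominated convergence, $P^{z_j}$ converges boundedly and pointwise to the field \eqref{Pfront}. Also $\nabla u\ne0$ everywhere, so the directions of $\nabla u^{z_j}$ converge to $\nu$ locally in measure. Finally, $\widehat F$ is concave in $\partial_\tau u$. Using Step 2 and weak lower semicontinuity, we get
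\[
\limsup J_j\le J(u,P)\le C_F\mathcal R(u)\le C_F\liminf\mathcal R_j .
\]
This again contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{force}]
Apply Lemma \ref{transfer} to the polynomials of Lemma \ref{pass} with rational $V_*$ and $\delta$. By continuity, at $\m$-almost every point the following inequalities hold for all $V_*\in\R$ and $\delta>0$:
\begin{align*}
p-V_*N-\phi(V_*)(U-V_*)&\le\bigl(\beta q(V_*)+\delta\bigr)(Q-2V_*U+V_*^2)+\delta,\\
|N-\phi(V_*)|&\le C_1\bigl(\delta(Q-2V_*U+V_*^2)+\delta^{-1}\bigr).
\end{align*}
Take $V_*=U$. Let $\delta\to0$ in the first inequality, and optimize over $\delta$ in the second.
\end{proof}

\subsection{Passage to the law of motion}

\begin{proof}[Proof of Theorem \ref{main}]
STEP 1 (\emph{both orientations move together}). The convergence statements in (i) follow from Proposition \ref{red} and Subsection \ref{ss2}. By \eqref{chi} and Theorem \ref{identity}, $\langle U\rangle=V\cdot\bar\nu$. So $\partial_t\chi+V\cdot\nabla\chi=0$.

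We now have $\langle U-V\cdot\nu\rangle=0$. By the definition of $V$, we also have $\langle(U-V\cdot\nu)\nu\rangle=0$. Since $\nu$ takes only two opposite values,
\begin{equation}\label{UV}
U=V\cdot\nu\qquad\m\text{-almost everywhere}.
\end{equation}
Together with \eqref{mom}, this gives $H\cdot V=\langle U^2-UN+\Lambda U\rangle$.

STEP 2 (\emph{singular part of the energy balance}). By Theorem \ref{identity}, $D$ equals the singular part of the right hand side of \eqref{en}. So $D\le\mathfrak n^s$, and Lemma \ref{mult} gives $D(\Omega\times B)\le0$ for all $B$. Therefore, for almost all $s<t$,
\[
\mu_t(\Omega)+\int_s^t\!\!\int_\Omega H\cdot V\,d\mu\le\mu_s(\Omega).
\]
By Lemma \ref{apriori}, $\mu_s(\Omega)\le c_0^{-1}e^{Cs}\limsup E_\ve(\rho_\ve(\cdot,0))$ for almost every $s$. Letting $s\to0$ proves \eqref{enineq}.

STEP 3 (\emph{absolutely continuous part}). By Theorem \ref{identity}, the absolutely continuous part of the right hand side of \eqref{en} vanishes. With the formula for $H\cdot V$ from Step 1, this gives
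\[
\langle Q-U^2\rangle\mu\le\langle p-UN\rangle\mu+\Lambda\langle U\rangle\mu+\mathfrak n^a .
\]
Integrate over $\Omega$. The last term drops out by Lemma \ref{mult}. The term with $\Lambda$ drops out by \eqref{chi} and conservation of volume. By the first inequality in \eqref{work},
\[
\int\bigl(1-\beta q(U)\bigr)(Q-U^2)\,d\m_t\le0\qquad\text{for almost every }t.
\]

Now $q(U)\le q(|U|)$ and $|U|=|V|$. Under either assumption in (ii), the first factor is therefore positive. It follows that $Q=U^2$ $\m_t$-almost everywhere. By the second inequality in \eqref{work}, and since $\phi$ is even, $N=\phi(U)=\phi(|V|)$. Substituting this in \eqref{mom} and using \eqref{chi}, we obtain \eqref{weaklaw}.
\end{proof}

\begin{remark}
For $\beta<\beta_*$ the proof also shows that the diffuse velocities do not oscillate. Consider the Young measure of $-\partial_tu_\ve/|\nabla u_\ve|$ with respect to the measures $[\ve|\nabla u_\ve|^2]$. It has mean $U$ and second moment at most $Q=U^2$. So it is the Dirac mass at $V\cdot\nu$, whatever the multiplicity of the interface.
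\end{remark}

\section{Convergence to classical solutions}\label{s4}

\begin{theorem}[Smooth flows]\label{classical}
Let $\beta<\beta_*$. Let $\Gamma^*(t)$, $0\le t\le T$, be a smooth embedded solution of \eqref{law}, and let $\chi^*$ be the characteristic function of the region that it bounds. Assume \eqref{data}, and assume that
\[
\rho_\ve(\cdot,0)\to\chi^*(\cdot,0)\ \text{in }L^1(\Omega),\qquad E_\ve(\rho_\ve(\cdot,0))\to c_0|\Gamma^*(0)| .
\]
Then $\rho_\ve\to\chi^*$ in $C([0,T];L^1(\Omega))$ as $\ve\to0$. Every limit in Theorem \ref{main} satisfies $\mu_t=\mathcal H^d\llcorner\Gamma^*(t)$ for almost every $t\in(0,T)$.
\end{theorem}

No preparation of $P_\ve(\cdot,0)$ is required beyond boundedness. The proof adapts the relative energy method of \cite{FHLS,HL,Laux} to the nonlinear law.

\begin{proof}
Consider any limit given by Theorem \ref{main}. Put $g(v)=v-\phi(v)$. By \ref{appB}, $0<c\le g'\le C$. In terms of $\m$, the law \eqref{weaklaw} reads
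\begin{equation}\label{Hg}
H=\bigl\langle\bigl(g(V\cdot\nu)+\Lambda\bigr)\nu\bigr\rangle .
\end{equation}
The smooth flow satisfies $\kappa^*=g(V^*)+\Lambda^*(t)$ and $\int_{\Gamma^*}V^*=0$.

STEP 1 (\emph{auxiliary fields}). Let $s$ be the signed distance to $\Gamma^*(t)$, positive inside. Extend $V^*$ and $\kappa^*$ constantly along normals. Take a smooth cutoff $\eta(s)$, supported in a tubular neighborhood, with $\eta=1-s^2$ near $0$ and $0\le\eta\le1-c\min(s^2,1)$. Define
\[
\xi=\eta(s)\nabla s,\qquad B=\eta(s)\,V^*(1+s\kappa^*)\nabla s,\qquad D_t=\partial_t+B\cdot\nabla .
\]
On $\Gamma^*$ we have $\Delta s=-\kappa^*$ and $D_ts=0$. So near $\Gamma^*$, $D_ts=As$ with a smooth function $A$, which we extend to $\Omega$. It follows that
\begin{equation}\label{cal}
\begin{gathered}
\dv B=O(s),\qquad-\dv\xi=g(B\cdot\xi)+\Lambda^*+O(s),\\
D_t\xi+(\nabla B)^{\sf T}\xi=A\xi+O(s),\qquad\xi\cdot D_t\xi=O(s^2),
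\end{gathered}
\end{equation}
where $((\nabla B)^{\sf T}\xi)_j=\sum_i\xi_i\partial_jB_i$. Let $\vartheta$ be a smooth monotone truncation of $-s$. Define
\[
\mathcal E=\int(1-\xi\cdot\nu)\,d\m_t=\mu_t(\Omega)+\int\chi\dv\xi\,dx,\qquad\mathcal F=\int(\chi-\chi^*)\vartheta\,dx=\int|\chi-\chi^*|\,|\vartheta|\,dx .
\]
The quantities $|\nu-\xi|^2$, $s^2$ and $|(\nu-\xi)\cdot\xi|$ are all bounded by $C(1-\xi\cdot\nu)$. The differential inequalities below are understood after integration from $0$ to almost every $t$. By \eqref{enineq} and the assumptions on the data, they hold with zero initial values.

STEP 2 (\emph{relative energy}). From \eqref{enineq} and the transport equation for $\chi$,
\[
\dot{\mathcal E}\le-\int\bigl(H\cdot V+(\dv\xi)\,V\cdot\nu+\partial_t\xi\cdot\nu\bigr)d\m_t .
\]
Add to this the two identities
\begin{gather*}
\int\bigl(H\cdot B+\dv B-\nu\cdot(\nu\cdot\nabla)B\bigr)d\m_t=0,\\
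\int\nu\cdot\bigl((\dv\xi)B+(\xi\cdot\nabla)B-(\dv B)\xi-(B\cdot\nabla)\xi\bigr)d\m_t=0 .
\end{gather*}
The first is the first variation formula. The second holds because $\langle\nu\rangle\mu_t=\nabla\chi$ and the field in parentheses is divergence free. We get
\[
\dot{\mathcal E}\le-\int\bigl(H+(\dv\xi)\nu\bigr)\cdot(V-B)\,d\m_t+\int\Bigl((1-\xi\cdot\nu)\dv B-\nu\cdot((\nu-\xi)\cdot\nabla)B-\nu\cdot D_t\xi\Bigr)d\m_t .
\]
In the last two terms write $\nu=(\nu-\xi)+\xi$. The second line of \eqref{cal} then bounds the second integral by $C\mathcal E$.

In the first integral use \eqref{Hg}, the first line of \eqref{cal}, and the bounds on $g'$. With $v=(V-B)\cdot\nu$, this gives
\[
\dot{\mathcal E}\le-\frac c2\int v^2d\m_t+C\mathcal E-(\Lambda-\Lambda^*)\int v\,d\m_t .
\]
Both flows preserve volume. Hence $\int v\,d\m_t=\int(\chi-\chi^*)\dv B\,dx=O(\mathcal F)$.

STEP 3 (\emph{conclusion}). Since $\vartheta=0$ on $\Gamma^*$,
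\[
\dot{\mathcal F}=-\int\vartheta v\,d\m_t+\int(\chi-\chi^*)\bigl(\partial_t\vartheta+\dv(\vartheta B)\bigr)dx\le\frac c2\int v^2d\m_t+C(\mathcal E+\mathcal F).
\]
Here we used that $\partial_t\vartheta+\dv(\vartheta B)$ vanishes on $\Gamma^*$. Adding the two inequalities, we obtain
\[
(\mathcal E+\mathcal F)^{\displaystyle\cdot}\le C(1+|\Lambda|)(\mathcal E+\mathcal F).
\]
As $\Lambda\in L^2(0,T)$, Gronwall's inequality gives $\mathcal E=\mathcal F=0$. Thus $\chi=\chi^*$ and $\mu_t=|\nabla\chi^*(\cdot,t)|$. The limit does not depend on the subsequence, so the whole family converges.
\end{proof}

\appendix

\section{Auxiliary results from geometric measure theory}\label{appA}

The following results are local, so they apply on the torus.

\medskip\noindent
\textbf{(A1)} (R\"oger and Sch\"atzle \cite[Theorems 4.1 and 5.1, Proposition 4.9]{RS}; see also \cite[Section 5]{MR}.) Let $n\in\{2,3\}$. Let $u_\ve$ be smooth functions on $\Omega$ with
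\[
E_\ve(u_\ve)+\frac1\ve\int_\Omega w_\ve(u_\ve)^2dx\le C,
\]
and suppose that $c_0^{-1}e_\ve(u_\ve)\,dx\rightharpoonup\mu$. Then $\mu$ is the weight of an integral $(n-1)$-varifold with generalized mean curvature in $L^2(\mu)$, and
\[
\int_\Omega\Bigl|\ve|\nabla u_\ve|^2-\frac2\ve W(u_\ve)\Bigr|\,dx\to0 .
\]
Moreover, the varifolds with weight $c_0^{-1}e_\ve(u_\ve)\,dx$ and planes orthogonal to $\nabla u_\ve$ converge to this integral varifold. The potential in \cite{RS} differs from ours only by an affine change of $u$ and a rescaling of $\ve$.

\medskip\noindent
\textbf{(A2)} Let $\mu$ be the weight of an integral $d$-varifold of codimension one with generalized mean curvature $H\in L^2(\mu)$. Then $H$ is normal almost everywhere \cite[5.8]{Bra}. For $\mu$-almost every $x$, with normal $\nu_0$ at $x$, we have as $r\to0$
\[
\int_{B_r(x)}|(y-x)\cdot\nu_0|^2d\mu(y)=O(r^{d+4}),\qquad\int_{B_r(x)}|\Pi(y)\nu_0|^2d\mu(y)=O(r^{d+2}).
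\]
Indeed, $\mu$ is $C^2$-rectifiable by Menne \cite[Theorem 1]{Men}. For $H\in L^2(\mu)$, this implies the quadratic decay of the height and tilt excess by Sch\"atzle \cite[Theorem 3.1]{Sch}.

\medskip\noindent
\textbf{(A3)} Besicovitch's covering theorem holds for the parabolic cylinders $B_r(x)\times(t-r^2,t+r^2)$ \cite{Ito}. Consequently, the Lebesgue point theorem and the differentiation theorem for measures hold along these cylinders, with respect to an arbitrary Radon measure.

\section{On the threshold $\beta_*$}\label{appB}

Formula \eqref{NX} with constant velocity gives
\[
\phi(V)=-\frac\beta\pi\int_0^\infty\frac{a_k\,\mathcal K(k)}{a_k^2+k^2V^2}\,dk,\qquad\phi'(V)=\frac\beta\pi\int_0^\infty\frac{k\,\mathcal K(k)}{a_k^2}\,2\sin\alpha_k\cos^3\alpha_k\,dk .
\]
In particular, $\phi$ is even and $\phi'$ is bounded. Since $4\sin\alpha\,(1-\sin\alpha)\le1$, for $|\alpha|\le\pi/2$ we have
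\[
2\sin\alpha\cos^3\alpha\le\tfrac12\cos\alpha\,(1+\sin\alpha)\le\frac{3\sqrt3}8 .
\]
The first inequality gives $\phi'\le\beta q\le\beta/\beta_*$, and hence $\beta_*\le\beta_{\rm cr}$. The second, together with $1+2k^2\le a_k^2$, gives
\[
\sup_Vq(V)\le\frac{3\sqrt3}{8\pi}\cdot\frac1{2\pi^2}\int_0^\infty\frac{x^3}{\sinh^2x}\,dx=\frac{9\sqrt3\,\zeta(3)}{32\pi^3},
\]
because the last integral equals $\frac32\zeta(3)$. The reciprocal of the right hand side is $52.9\ldots$, which proves \eqref{thr}.

\end{document}
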